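# Divergence in $L^1$ of symmetric convolution products and additive processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Rota's almost everywhere convergence theorem fails in $L^1$ for convolution products of symmetric, positive definite probability measures on $\mathbb Z$. It fails even in $L\psi(L)$ whenever $\psi(t)=o(\log\log t)$. The steps may converge to a simple random walk while their variances grow arbitrarily slowly. For symmetric additive processes on $\mathbb R^d$ we prove almost everywhere convergence to integrable initial data if the symbol is comparable to $|\xi|^\alpha$. We also show that the upper bound on the symbol cannot be relaxed by any factor tending to infinity.

**Keywords:** additive process; almost everywhere convergence; convolution product; maximal inequality; symbol

## 1. Introduction and main results

Let $\tau$ be an invertible measure preserving transformation of a standard probability space $(S,m)$. A probability measure $\nu$ on $\mathbb Z$ acts on $L^1(m)$ by
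$$\nu f=\sum_{k\in\mathbb Z}\nu(k)\,f\circ\tau^k,$$
and a sequence of such measures generates the *convolution products* $\mu_n=\nu_1*\dots*\nu_n$. Suppose that every step is a *square*, that is, $\nu_n=\sigma_n*\check\sigma_n$ for a probability measure $\sigma_n$ and its reflection $\check\sigma_n$. Then $\mu_n$ acts as $T_1^*\cdots T_n^*T_n\cdots T_1$ with doubly stochastic operators $T_i$. By Rota's theorem [7], $\mu_nf$ converges almost everywhere for all $f\in L\log L$.

For general operators, $L\log L$ cannot be replaced by $L^1$. This was shown by Burkholder [3] for conditional expectations, by Ornstein [5] for powers of a self-adjoint operator, and by Tao [10] for spherical averages on a free group. None of these examples is a convolution on an abelian group.

For symmetric convolutions on $\mathbb Z$, the $L^1$ results we know of are all positive. They cover powers of a symmetric unimodal measure [2], powers of a centred measure with finite variance [1], and the classes in [4, 12]. Reinhold, Savvopoulou and Wedrychowicz [6] took up the $L^1$ problem for convolution products. They obtained convergence for centred steps such that
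$$|\widehat\nu_n(\theta)|\le e^{-c\theta^2}\quad(|\theta|\le\pi),\qquad \sum_{i\le n}\operatorname{Var}(\nu_i)=O(n).\tag{1.1}$$
To our knowledge it has remained undecided whether Rota's theorem holds in $L^1$ for convolution products. We show that it does not.

Call a function $\psi:[0,\infty)\to[1,\infty)$ *admissible* if it is nondecreasing and $\psi(t)=o(\log\log t)$ as $t\to\infty$. The choice $\psi\equiv1$ corresponds to $L^1$.

**Theorem 1.1.** *Let $\omega:\mathbb N\to(0,\infty)$ tend to infinity. There are probability measures*
$$\rho_n=(1-q_n)\delta_0+\tfrac{q_n}{2}(\delta_{a_n}+\delta_{-a_n}),\qquad a_n\in\mathbb N,\quad 0\le q_n\le\tfrac12,$$
*such that $q_na_n^2\le\omega(n)$, $q_na_n^p\to0$ for every $p\in[0,2)$, and the following holds. Let $\kappa$ be a centred probability measure on $\mathbb Z$ with finite variance, and put $\nu_n=\kappa*\rho_n$. For every aperiodic $\tau$ and every admissible $\psi$ there is $f\ge0$ with $\int f\psi(f)\,dm<\infty$ and*
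$$\limsup_{n\to\infty}\,(\nu_1*\dots*\nu_n)f=\infty\qquad\text{almost everywhere.}$$

**Remark 1.2.** (1) Each $\rho_n$ is the square of $(1-r)\delta_0+r\delta_{a_n}$, where $r(1-r)=q_n/2$. Taking $\kappa=\delta_0$, we see that Rota's theorem fails in $L^1$ already for three-point steps.

(2) Take $\kappa=\frac14\delta_{-1}+\frac12\delta_0+\frac14\delta_1$. The $\nu_n$ are then squares and satisfy the first condition in (1.1). They converge to $\kappa$ in total variation and in all moments of order less than two, and $\operatorname{Var}(\nu_n)\le\frac12+\omega(n)$. Hence $O(n)$ in (1.1) cannot be replaced by $O(n\omega(n))$ for any $\omega\to\infty$.

(3) Our construction needs the steps to vary with $n$. We do not decide whether the powers of a *single* symmetric measure can diverge in $L^1$, a question studied in [1, 2, 4]. Nor do we treat the classes between $L\log\log L$ and $L\log L$.

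There is a parallel statement in continuous time. Let $X_t$ be an additive process on $\mathbb R^d$ with
$$\mathbb E\,e^{i\xi\cdot X_t}=\exp\Big(-\int_0^t\Phi(s,\xi)\,ds\Big),\qquad \Phi(s,\xi)=\int(1-\cos\xi\cdot z)\,\Pi_s(dz),$$
where $(\Pi_s)$ is a measurable family of symmetric Lévy measures. The function $P_tf(x)=\mathbb Ef(x+X_t)$ solves $\partial_tu=-\Phi(t,D)u$ with initial datum $f$.

**Theorem 1.3.** *Let $0<\alpha<2$.*

(i) *Assume that $c_1|\xi|^\alpha\le\Phi(t,\xi)\le c_2|\xi|^\alpha$ for all $t>0$ and $\xi\in\mathbb R^d$, where $c_1,c_2>0$. Then $f\mapsto\sup_{t>0}|P_tf|$ is of weak type $(1,1)$, and $P_tf\to f$ almost everywhere as $t\to0$ for all $f\in L^1(\mathbb R^d)$.*

(ii) *Let $\omega:[0,\infty)\to[1,\infty)$ tend to infinity. There is a symbol with*
$$|\xi|^\alpha\le\Phi(t,\xi)\le\big(1+\omega(|\xi|)\big)|\xi|^\alpha\qquad(t>0,\ \xi\in\mathbb R^d)$$
*such that, for every admissible $\psi$, some $f\ge0$ with $\int f\psi(f)\,dx<\infty$ satisfies $\limsup_{t\to0}P_tf=\infty$ almost everywhere.*

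The underlying phenomenon is most easily seen on the Boolean cube.

**Example 1.4.** Give $\{0,1\}^{\mathbb N}$ the uniform measure, and let $\mathsf N_k$ be the Markov operator that flips the $k$-th bit with probability $q_k\in[0,\frac12]$. Each $\mathsf N_k$ is a convex combination of the identity and a conditional expectation, and all these operators commute. If $q_k\equiv\frac12$, then $\mathsf N_1\cdots\mathsf N_nf$ is a reverse martingale and converges for all $f\in L^1$. For a suitable sequence $(q_k)$, however, and every admissible $\psi$, there is $f\ge0$ with $\int f\psi(f)<\infty$ and $\limsup_n\mathsf N_1\cdots\mathsf N_nf=\infty$ almost everywhere.

Maximal functions of the Gaussian semigroup in high dimensions have recently been studied in [9, 11]. Our counterexamples rely on rare jumps and say nothing about that case.

We use an idea of Ornstein [5], in the inductive form given to it by Tao [10]: mass that has produced one peak and spread out can serve as the base of a later peak. In those papers, later portions of mass are held back in a part of the state space that the operator treats differently. A convolution treats all points alike. Our substitute is a partial averaging over one subgroup, arranged so that both of its outcomes produce peaks.

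Section 2 carries out this construction on finite groups and moves it to the real line. The theorems and the example are proved in Section 3.

## 2. Convolution products on finite groups and on the line

In this section $G$ denotes a group of the form $\mathbb F_2^D$, and $\langle f\rangle$ is the mean of a function on $G$. Write $\tau_gf(x)=f(x+g)$. An *elementary step* is an operator
$$Q_{g,q}=(1-q)I+q\tau_g,\qquad g\in G,\quad 0\le q\le\tfrac12.$$
Since $\tau_g^2=I$, we have
$$e^{\lambda(\tau_g-I)}=Q_{g,(1-e^{-2\lambda})/2}\qquad(\lambda\ge0).\tag{2.1}$$

Let $\mathsf E_K$ denote averaging over translations by a subgroup $K$. For every $p\in[0,1]$, the operator $pI+(1-p)\mathsf E_K$ is a product of elementary steps. For $p=0$, multiply the operators $Q_{g,1/2}$ over a basis of $K$. For $p=e^{-s}$, use (2.1) and
$$pI+(1-p)\mathsf E_K=e^{s(\mathsf E_K-I)}=\prod_{g\in K}e^{(s/|K|)(\tau_g-I)}.$$

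A *scheme* consists of a group $G$, a function $f:G\to[0,\infty)$ and elementary steps $Q_1,\dots,Q_N$ such that
$$\max_{0\le k\le N}Q_k\cdots Q_1f\ge1\ \text{ everywhere on }G,\qquad Q_N\cdots Q_1=\mathsf E_G.\tag{2.2}$$
The second condition can always be arranged by appending steps. We call $\langle f\rangle$ the *mass* of the scheme and $\max f$ its *height*. The height is at least $1$. Replacing $f$ by $f\vee t$ with a suitable $t\in[0,1]$, we can raise the mass to any larger value not exceeding $1$ without changing the height.

**Proposition 2.1.** *Let $\mathcal S_0$ be a scheme of mass $v\le1$ and height $H_0$. Let $\mathcal S$ be a scheme of mass $w\le1$ and height $H$, and let $M\ge4$ be a power of $2$. Then there is a scheme of mass*
$$v'=v+\frac1M\Big(2(w-v)+\frac vM-\frac{vw}4\Big)\tag{2.3}$$
*and height at most $\max\{H_0,\,2MH^2/w\}$.*

*Proof.* Let $(G_0,f_0)$ and $(G,f)$ be the groups and functions of $\mathcal S_0$ and $\mathcal S$. Let $V$ be a vector space over $\mathbb F_2$ with $M$ elements. We work on
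$$G'=G_0\times(V\times G)\times(V\times G),$$
with points $(z,x_1,g_1,x_2,g_2)$. For $i=1,2$, let $\mathsf E_i$ be averaging over the pair $(x_i,g_i)$. Put
$$\beta=\frac v4,\qquad p=\frac{1-\beta}{2-\beta},\qquad c=\frac{(2-\beta)M}{w},$$
so that
$$(1-p)\frac{cw}M=1,\qquad p\,\frac{cw}M=1-\beta,\qquad (1-p)\,v\Big(1-\frac1M\Big)^2\ge\frac{9v}{32}\ge\beta.\tag{2.4}$$
Define
$$f'=\mathbf 1_{\{x_1\ne0,\,x_2\ne0\}}\,f_0(z)+c\,\mathbf 1_{\{x_1=0,\,x_2=0\}}\,f(g_1)f(g_2).$$
Its mean is $v(1-1/M)^2+(2-\beta)w/M$, which equals (2.3). The two terms have disjoint supports, and this gives the bound on the height. The steps come in five phases.

*Phase 1.* Apply the steps of $\mathcal S_0$ in the variable $z$. Each point with $x_1\ne0$ and $x_2\ne0$ receives a value at least $1$ at some stage, possibly the initial one. At the end we have the function
$$v\,\mathbf 1_{\{x_1\ne0,\,x_2\ne0\}}+c\,\mathbf 1_{\{x_1=0,\,x_2=0\}}\,f(g_1)f(g_2).$$

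*Phase 2.* Apply $pI+(1-p)\mathsf E_2$. By the first identity in (2.4), the result is at least
$$\mathbf 1_{\{x_1=0\}}f(g_1)+pc\,\mathbf 1_{\{x_1=0,\,x_2=0\}}f(g_1)f(g_2)+(1-p)v\Big(1-\frac1M\Big)\mathbf 1_{\{x_1\ne0\}}.\tag{2.5}$$

*Phase 3.* Apply the steps of $\mathcal S$ in the variable $g_1$. Because of the first term in (2.5), each point with $x_1=0$ receives a value at least $1$ at some stage.

*Phase 4.* Apply $\mathsf E_1$, which absorbs the steps of Phase 3. By (2.4), the last two terms in (2.5) show that the result is at least
$$(1-\beta)\,\mathbf 1_{\{x_2=0\}}f(g_2)+\beta.$$

*Phase 5.* Apply the steps of $\mathcal S$ in the variable $g_2$. Each point with $x_2=0$ receives a value at least $(1-\beta)+\beta=1$ at some stage.

The sets treated in Phases 1, 3 and 5 cover $G'$. Appending $\mathsf E_{G'}$ gives (2.2). $\square$

For $v=w$, the constant $\beta$ saves mass $w^2/(4M)$, while the overlap of $\{x_1=0\}$ and $\{x_2=0\}$ costs only $w/M^2$. We now accumulate these savings. From here on we write $H_n=\exp(5\cdot2^n)$.

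**Proposition 2.2.** *For every $n\ge1$ there is a scheme of mass at most $64/n$ and height at most $H_n$.*

*Proof.* *Step 1.* Let $\mathcal S$ have mass $w\le1$ and height $H$. Let $M$ be the power of $2$ in $[32/w,64/w)$, and put
$$v_i=w-\frac{iw^2}{16M},\qquad 0\le i\le\frac M4.$$
We claim that for each such $i$ there is a scheme of mass $v_i$ and height at most $2MH^2/w$. For $i=0$, take $\mathcal S$ itself.

For the induction step, apply Proposition 2.1 with the scheme of mass $v_i$ as $\mathcal S_0$, keeping $\mathcal S$ fixed. We have $w-v_i\le w^2/64$ and $w/2\le v_i\le w$. Therefore
$$2(w-v_i)+\frac{v_i}M-\frac{v_iw}4\le\frac{w^2}{32}+\frac{w^2}{32}-\frac{w^2}8=-\frac{w^2}{16}.$$
So the new mass is at most $v_{i+1}$, and we raise it to $v_{i+1}$. At $i=M/4$ we obtain a scheme of mass $w-w^2/64$ and height at most $128H^2/w^2$.

*Step 2.* Start from the trivial group with $f=1$, and repeat Step 1. The masses satisfy $w_0=1$ and
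$$\frac1{w_{n+1}}=\frac1{w_n}+\frac1{64-w_n},$$
so $1+n/64\le1/w_n\le1+n/63$. The height $\widetilde H_n$ of the $n$-th scheme satisfies
$$2^{-n}\log\widetilde H_n\le\sum_{k\ge0}2^{-k-1}\Big(\log128+\frac{2k}{63}\Big)=\log128+\frac2{63}<5.\qquad\square$$

The next result realizes these schemes on the line, in a form that tolerates small perturbations. A *cell* is an interval $[i,i+1)$ with $i\in\mathbb Z$.

**Proposition 2.3.** *For every $n\ge1$ there exist*

- *integers $N,B\ge1$ and $b_1,\dots,b_N\in[1,B]$, and numbers $\lambda_1,\dots,\lambda_N,\delta>0$,*
- *a $B$-periodic function $F:\mathbb R\to[0,H_n]$, constant on cells, with mean at most $64/n$,*
- *a $B$-periodic union of cells $W$, with density at least $1-2^{-n}$,*

*with the following property. Let $c_1,\dots,c_N$ be independent integer random variables such that*
$$\mathbb P(c_l\text{ is odd})=\tfrac12(1-e^{-2\lambda_l}),\qquad\mathbb E|c_l|\le\lambda_l.\tag{2.6}$$
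*For $0\le k\le N$, let $y_k$ be a real random variable with $|y_k|\le1$ on an event $\Omega_k$ of probability at least $1-\delta$. Put $Y_k=y_k+\sum_{l\le k}c_lb_l$. Then*
$$\max_{0\le k\le N}\mathbb E\big[F(x+Y_k);\ \Omega_k,\ |Y_k|\le B\big]\ge\tfrac14\qquad\text{for all }x\in W.\tag{2.7}$$

*Proof.* Take the scheme of Proposition 2.2, with group $\mathbb F_2^D$ and function $f$. Delete the steps equal to $I$, and let $Q_l=Q_{g_l,q_l}$, $1\le l\le N$, be the remaining ones.

For $q'<\frac12$ we have $Q_{g,q'}\ge2q'Q_{g,1/2}$ on nonnegative functions. Replace each $q_l$ equal to $\frac12$ by a number $q'<\frac12$ with $(2q')^N\ge\frac12$. We may then write $q_l=\frac12(1-e^{-2\lambda_l})$ with $0<\lambda_l<\infty$, and we still have
$$\max_{0\le k\le N}Q_k\cdots Q_1f\ge\tfrac12.\tag{2.8}$$

Put $\delta=1/(8H_n)$. Choose an integer $J\ge\delta^{-1}\sum_l\lambda_l$ and an even integer $L\ge2^{n+1}(1+JD)$. Modulo $L^{D+1}$, every real $x$ has a unique expansion
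$$x=r+\sum_{i=1}^Dx_iL^i,\qquad r\in[0,L),\quad x_i\in\{0,\dots,L-1\}.$$
Define $\pi(x)=(x_i\bmod2)_{i\le D}$ and $F=f\circ\pi$. Since $L$ is even, $F$ has mean $\langle f\rangle$. Let
$$W=\{x:\ 1\le r<L-1\ \text{ and }\ J\le x_i\le L-1-J\text{ for all }i\}.$$
Its density is at least $1-(2+2JD)/L\ge1-2^{-n}$. Finally, put $B=JL^{D+1}$ and $b_l=\sum_ig_{l,i}L^i$, where $g_{l,i}\in\{0,1\}$ are the coordinates of $g_l$.

By Markov's inequality, the event $\Omega_k'=\Omega_k\cap\{\sum_l|c_l|\le J\}$ has probability at least $1-2\delta$. On this event $|Y_k|\le B$, and adding $Y_k$ to a point $x\in W$ causes no carries. Hence, on $\Omega_k'$,
$$\pi(x+Y_k)=\pi(x)+\sum_{l\le k}c_lg_l\qquad\text{in }\mathbb F_2^D.$$
By (2.6), $\mathbb Ef\big(\pi(x)+\sum_{l\le k}c_lg_l\big)=Q_k\cdots Q_1f(\pi(x))$. Consequently
$$\mathbb E[F(x+Y_k);\Omega_k']\ge Q_k\cdots Q_1f(\pi(x))-2\delta H_n,$$
and (2.7) follows from (2.8). $\square$

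## 3. Proofs of the main theorems and of the example

We attach an index $j$ to the objects given by Proposition 2.3 for $n=j$. Thus we write $N_j,B_j,b_{j,l},\lambda_{j,l},\delta_j,F_j,W_j$, and we put $\Lambda_j=\sum_l\lambda_{j,l}$.

Since $\log\log(iH_j)=O(j)$ for fixed $i$, every admissible $\psi$ satisfies
$$\lim_{j\to\infty}\frac{\psi(iH_j)}j=0\qquad\text{for each }i\in\mathbb N.\tag{3.1}$$
We also use the following observation on an arbitrary measure space. If $0\le f_i\le H_{j_i}$, then
$$\sum_ii\,\psi(iH_{j_i})\int f_i<\infty\quad\Longrightarrow\quad\int f\psi(f)<\infty\ \text{ for }f=\sup_i\,(if_i).\tag{3.2}$$
Indeed, $if_i\to0$ almost everywhere. So the supremum is attained, and $f\psi(f)\le\sum_iif_i\,\psi(iH_{j_i})$.

**Proof of Theorem 1.1.** *Step 1. The measures.* We define them in consecutive blocks, and put $q_n=0$, $a_n=1$ outside the blocks. Let
$$\eta_j=\frac{\delta_j}{jN_j},\qquad K_j=2+\frac{2\Lambda_jB_j^2}{\eta_j}.$$
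Suppose that the first $j-1$ blocks have been defined. Choose $n_j\ge j$ beyond their end, such that $\omega(n)\ge K_j$ for all $n>n_j$. Then choose an integer $h_j\ge K_j^j$ so large that
$$\eta_jh_j^2\ge1,\qquad n_j\le\frac{\delta_jh_j^2}j,\qquad\operatorname{supp}(\rho_1*\dots*\rho_{n_j})\subset\Big[-\frac{h_j}2,\frac{h_j}2\Big].$$
Put $R_j=\lfloor\eta_jh_j^2\rfloor\ge\eta_jh_j^2/2$. For $1\le l\le N_j$ and $n_j+(l-1)R_j<n\le n_j+lR_j$, set
$$a_n=h_jb_{j,l},\qquad q_n=\tfrac12\big(1-e^{-2\lambda_{j,l}/R_j}\big)\le\frac{\lambda_{j,l}}{R_j}.$$
In this block $q_na_n^2\le K_j\le\omega(n)$. For $p<2$ we also have
$$q_na_n^p\le K_jh_j^{p-2}\le K_j^{1-j(2-p)},$$
and this tends to zero because $K_j\ge2$.

*Step 2. The estimate on $\mathbb Z$.* Let $\sigma^2$ be the variance of $\kappa$, and let $j\ge8\sigma^2$. The $l$-th group of $R_j$ measures in block $j$ adds up to a displacement $h_jb_{j,l}c_l$. The integers $c_l$ are independent and satisfy (2.6).

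For $n=n_j+kR_j$ with $0\le k\le N_j$, the measure $\mu_n=\nu_1*\dots*\nu_n$ is therefore the law of $h_jY_k$. Here $h_jy_k$ is the sum of the first $n_j$ steps $\rho_i$ and of $n$ steps $\kappa$. Since $n\le2\delta_jh_j^2/j$, Chebyshev's inequality gives
$$\mathbb P(|y_k|>1)\le\frac{4n\sigma^2}{h_j^2}\le\delta_j.$$
By Proposition 2.3, for every integer $x\in h_jW_j$,
$$\sup_{n\ge n_j}\ \sum_{|y|\le h_jB_j}\mu_n(y)\,F_j\Big(\frac{x+y}{h_j}\Big)\ge\frac14.\tag{3.3}$$

*Step 3. Transference.* By Rokhlin's lemma there is a tower $C,\tau C,\dots,\tau^{\Gamma-1}C$ of measure at least $1-2^{-j}$, whose height $\Gamma\ge2^{j+1}h_jB_j$ is a multiple of $h_jB_j$. Let $\varphi_j=F_j(x/h_j)$ on the level $\tau^xC$, and $\varphi_j=0$ off the tower. Then $0\le\varphi_j\le H_j$ and $\int\varphi_j\,dm\le64/j$.

Let $E_j$ be the union of the levels with $x\in h_jW_j$ and $h_jB_j\le x<\Gamma-h_jB_j$. Then $m(E_j)\ge1-3\cdot2^{-j}$. By (3.3), $\sup_{n\ge n_j}\mu_n\varphi_j\ge\frac14$ on $E_j$.

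*Step 4. The function $f$.* By (3.1), choose $8\sigma^2\le j_1<j_2<\dots$ such that $i\,\psi(iH_{j_i})/j_i\le2^{-i}$. Put $f=\sup_i(i\varphi_{j_i})$. By (3.2), $\int f\psi(f)\,dm<\infty$.

By the Borel–Cantelli lemma, almost every point lies in $E_{j_i}$ for all large $i$. At such a point $\sup_{n\ge n_{j_i}}\mu_nf\ge i/4$ for all large $i$. Since $n_{j_i}\to\infty$, the theorem follows. $\square$

For the positive part of Theorem 1.3 we separate small and large jumps at the natural scale, as in [8]. We use two published results.

**(A)** [8, Proposition 2.1, with $n=d+1$ and $m=0$]. Consider a symmetric infinitely divisible law on $\mathbb R^d$ without Gaussian part, with exponent $\Psi$ and with Lévy measure $\Pi$ supported in the closed unit ball. If
$$\int|z|^2\,\Pi(dz)\le A\qquad\text{and}\qquad\int e^{-\Psi(\xi)}(1+|\xi|)^{d+1}\,d\xi\le A,$$
then the law has a density bounded by $C(d,A)(1+|x|)^{-d-1}$.

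**(B)** Zó's theorem [13]. If $(k_j)$ is a bounded family in $L^1(\mathbb R^d)$ and
$$\sup_{y\ne0}\int_{|x|>2|y|}\sup_j|k_j(x-y)-k_j(x)|\,dx<\infty,$$
then $f\mapsto\sup_j|k_j*f|$ is of weak type $(1,1)$.

**Proof of Theorem 1.3(i).** Constants $C$ depend only on $d,\alpha,c_1,c_2$. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$. We have
$$1\wedge|z|^2\le3\big(1-e^{-|z|^2/2}\big)=3\int(1-\cos\xi\cdot z)\,\gamma(d\xi).\tag{3.4}$$
The upper bound on $\Phi$ therefore gives
$$\int\big(1\wedge|z/r|^2\big)\,\Pi_s(dz)\le Cr^{-\alpha}\qquad(r,s>0).\tag{3.5}$$

*Step 1. Domination.* Fix $j\in\mathbb Z$, and put $T=2^j$ and $r=r_j=T^{1/\alpha}$. Write $X_t=X_t'+X_t''$, where the two independent parts collect the jumps of size at most $r$ and larger than $r$. Let $T\le t\le2T$.

By (3.5), $X_t''$ is compound Poisson with total intensity at most $C$. Its intensity measure increases with $t$. Comparing the exponential series, we see that its law is at most $e^Cm_j$, where $m_j$ is the law of $X_{2T}''$.

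The Lévy measure of $X_t'/r$ is supported in the closed unit ball and, by (3.5), has second moment at most $C$. Removing the large jumps lowers the exponent by at most twice their intensity. So the exponent of $X_t'/r$ is at least $c_1|\xi|^\alpha-C$.

By (A), the density of $X_t'$ is at most $C\phi_r$. Here $\phi_r=r^{-d}\phi(\cdot/r)$, and $\phi$ is the probability density proportional to $(1+|x|^2)^{-(d+1)/2}$. Thus
$$\sup_{t>0}|P_tf|\le C\sup_{j\in\mathbb Z}k_j*|f|,\qquad k_j=\phi_{r_j}*m_j.$$

*Step 2. Regularity of the kernels.* Since $\nabla\phi\in L^1$, we have $\|k_j(\cdot-y)-k_j\|_1\le C|y|/r_j$. Moreover $1-\widehat m_j(\xi)\le2Tc_2|\xi|^\alpha$, so (3.4) gives $m_j(|z|>R)\le C(r_j/R)^\alpha$. Hence
$$\int_{|x|>R}k_j\,dx\le C\frac{r_j}R+C\Big(\frac{r_j}R\Big)^\alpha.$$
It follows that
$$\sum_j\int_{|x|>2|y|}|k_j(x-y)-k_j(x)|\,dx\le C\sum_{r_j\ge|y|}\frac{|y|}{r_j}+C\sum_{r_j<|y|}\Big(\frac{r_j}{|y|}+\frac{r_j^\alpha}{|y|^\alpha}\Big)\le C.$$
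Now (B) gives the weak type inequality. For $f\in C_c(\mathbb R^d)$ we have $P_tf\to f$ uniformly. Almost everywhere convergence for $f\in L^1$ follows by density. $\square$

**Proof of Theorem 1.3(ii).** *Step 1. The symbol.* Let $U_t$ be the rotationally invariant stable process with symbol $|\xi|^\alpha$. By scaling, there are $\eta_j>0$ such that
$$\mathbb P(|U_t|>h/2)\le\delta_j/2\qquad\text{whenever }h>0\text{ and }t\le2\eta_jh^\alpha.\tag{3.6}$$
Put $K_j=2N_j\Lambda_jB_j^2/\eta_j$, and choose $\varrho_j$ such that $\omega\ge K_j$ on $[\varrho_j,\infty)$. Choose $h_1,h_2,\ldots>0$ successively so small that, with $s_j=\eta_jh_j^\alpha$,
$$h_jB_j\le1,\qquad K_j(h_j\varrho_j)^{2-\alpha}\le1,$$
$$2s_j<s_{j'}\quad\text{and}\quad\Lambda_jB_jh_j\le2^{-j-2}\delta_{j'}h_{j'}\qquad\text{for all }j'<j.\tag{3.7}$$

Divide $(s_j,2s_j]$ into $N_j$ equal intervals. During the $l$-th interval we add to $U$ independent jumps $\pm h_jb_{j,l}e_1$, with symmetric signs, at total rate $N_j\lambda_{j,l}/s_j$. By (3.7), the sum of the sizes of all added jumps has finite mean. So we obtain a symmetric additive process $X_t$.

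The intervals $(s_j,2s_j]$ are disjoint, and $\Phi(t,\xi)=|\xi|^\alpha$ outside them. On $(s_j,2s_j]$,
$$0\le\Phi(t,\xi)-|\xi|^\alpha\le\frac{2N_j\Lambda_j}{\eta_jh_j^\alpha}\min\{1,(h_jB_j|\xi|)^2\}\le K_j|\xi|^\alpha\min\{1,(h_j|\xi|)^{2-\alpha}\}.$$
The right-hand side is at most $|\xi|^\alpha$ for $|\xi|\le\varrho_j$, and at most $\omega(|\xi|)|\xi|^\alpha$ for $|\xi|\ge\varrho_j$. This proves the bounds on $\Phi$.

*Step 2. Divergence.* Let $t=s_j(1+k/N_j)$ with $0\le k\le N_j$. Then
$$X_t=U_t+V_j+h_j\sum_{l\le k}c_lb_{j,l}e_1.$$
Here the $c_l$ are independent and satisfy (2.6), and $V_j$ is the sum of the jumps added before time $s_j$. By (3.7), $\mathbb E|V_j|\le\delta_jh_j/4$. Together with (3.6), this shows that $\Omega_k=\{|U_t+V_j|\le h_j\}$ has probability at least $1-\delta_j$.

Apply Proposition 2.3, taking $y_k$ to be the first coordinate of $(U_t+V_j)/h_j$. On the event in (2.7), every coordinate of $X_t$ has modulus at most $1$. Hence the function
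$$\varphi_{j,i}(x)=F_j(x_1/h_j)\,\mathbf 1_{[-i-1,\,i+1]^d}(x)$$
satisfies
$$\sup_{s_j\le t\le2s_j}P_t\varphi_{j,i}(x)\ge\tfrac14\qquad\text{for }x\in[-i,i]^d\text{ with }x_1\in h_jW_j.$$

The period $h_jB_j$ is at most $1$. Therefore $\int\varphi_{j,i}\le64(2i+3)^d/j$, and the points of $[-i,i]^d$ with $x_1\notin h_jW_j$ have measure at most $(2i+1)^d2^{-j}$.

By (3.1), choose $j_1<j_2<\dots$ with $i(2i+3)^d\psi(iH_{j_i})/j_i\le2^{-i}$. Put $f=\sup_i(i\varphi_{j_i,i})$. Then $\int f\psi(f)\,dx<\infty$ by (3.2). Since $j_i\ge i$, the exceptional measures are summable. Thus, for almost every $x$ and all large $i$, we have $P_tf(x)\ge i/4$ for some $t\in[s_{j_i},2s_{j_i}]$. As $s_j\to0$, the proof is complete. $\square$

**Proof of Example 1.4.** Take the $j$-th scheme of Proposition 2.2, with function $f$ and steps $Q_k=Q_{g_k,q_k}$, $1\le k\le N$. For $z\in G$, define
$$\varphi_z(y)=f\Big(z+\sum_ky_kg_k\Big),\qquad y\in\{0,1\}^N.$$
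Averaging over $z$ shows that some $\varphi_z$ has mean at most $64/j$. Fix such a $z$. We have
$$\mathsf N_1\cdots\mathsf N_k\varphi_z(y)=Q_k\cdots Q_1f\Big(z+\sum_ly_lg_l\Big),$$
so the maximum over $0\le k\le N$ is at least $1$ for every $y$.

Place these systems, for $j=1,2,\dots$, on consecutive disjoint blocks of coordinates, and let $\varphi^{(j)}$ be the function on the $j$-th block. The operators of the earlier blocks leave $\varphi^{(j)}$ unchanged. Choose $j_1<j_2<\dots$ with $i\,\psi(iH_{j_i})/j_i\le2^{-i}$. By (3.2), the function $\sup_i(i\varphi^{(j_i)})$ has the required properties. $\square$
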